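\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The graviton spectrum on a curved intersection of branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 6 dimensional Randall-Sundrum model with dS$_4$ or AdS$_4$ geometry at the intersection of two 4-branes, allowing the graviton wave function to depend on both extra coordinates. For dS$_4$ we determine the spectrum exactly. If no tension is negative, it consists of the massless graviton and the continuum $m^2\ge 9H^2/4$, for every value of the tensions and of the bulk cosmological constant. The same holds for any number of orthogonal branes. General curvature estimates give only $m^2\geq 2H^2$, and states below the continuum do appear if the intersection has sufficiently negative tension. For AdS$_4$ we show that gravity is locally localized. We derive the mass of the lightest graviton and the limit of the whole Kaluza-Klein tower at small 4 dimensional curvature.
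\end{abstract}
\maketitle

\section{Introduction}

Warped extra dimensions can reproduce four dimensional gravity without being compact. In the model of Randall and Sundrum \cite{RS} a single brane in AdS$_5$ binds a massless graviton, and the intersection of $n$ branes in AdS$_{4+n}$ does the same \cite{ADDK}. In 5 dimensions the effect of a 4 dimensional cosmological constant $\lambda=\pm3H^2$ is well understood. A dS$_4$ brane carries the massless graviton and a continuum starting at $m^2=9H^2/4$ \cite{GS,KR}. An AdS$_4$ brane carries a discrete tower whose lightest member has $m^2\simeq\frac32H^4L^2$, where $L$ is the bulk curvature radius \cite{KR,Miemiec}.

Much less is known about curved intersections. Kaloper \cite{Kaloper} constructed dS$_4$ and AdS$_4$ intersections of two 4-branes at an arbitrary angle (see also \cite{CKT}). He analyzed the gravitons only in the flat case, and left open whether the AdS$_4$ solution localizes gravity locally. The later study of matter fields \cite{FM} is also restricted to the flat case. Sahabandu, Suranyi, Vaz and Wijewardhana \cite{SSVW} considered two identical perpendicular branes, found a more general bulk metric as a power series, and examined the spectrum for both signs of $\lambda$. They kept only wave functions that depend on one combination of the extra coordinates. The obstacle to a full treatment is that the warp factor does not factorize in coordinates adapted to both branes.

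General estimates do not settle the problem. The Einstein equation bounds the curvature of the internal space in the sense of negative effective dimension \cite{DDMT}, and the corresponding Lichnerowicz estimate \cite{Ohta} gives the Higuchi bound $m^2\ge2H^2$ for dS$_4$. The stronger bound $9H^2/4$ is known in separable examples, such as the interval recently discussed in \cite{LM}.

In this paper we treat the full eigenvalue problem for branes of pure tension. Our main result is that a dS$_4$ intersection has exactly the spectrum of the 5 dimensional model, provided that no tension is negative. No small parameter is needed. For AdS$_4$ we answer Kaloper's question in the affirmative and compute the graviton mass. Both results differ from the spectra tabulated in \cite{SSVW}, which have discrete levels for dS$_4$ and a massless state for AdS$_4$.

Section II describes the background and shows that for dS$_4$ it is fixed by the tensions. Section III contains the spectra. We conclude in Section IV. The main estimates are proved in two appendices.

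\section{Solution of the field equations}

We glue four copies of a wedge $\Sigma$ by reflections in its two sides. The sides are 4-branes of tension $8M_6^4T_i$. They meet at an angle $\theta$ on a 3-brane of tension $M_6^4(2\pi-4\theta)$ \cite{CKT}. All three tensions are non-negative if
\begin{equation}
T_1\ge0,\qquad T_2\ge0,\qquad 0<\theta\le\pi/2,
\label{pos}
\end{equation}
which we assume unless stated otherwise. The symmetry of \cite{SSVW} corresponds to $T_1=T_2$ and $\theta=\pi/2$. We write $\kappa=-\Lambda_6/10$, so that $\kappa=1/L^2$ in AdS$_6$. The metric $g_{\mu\nu}$ is that of unit dS$_4$ ($K=1$) or unit AdS$_4$ ($K=-1$), and $\lambda=3KH^2$.

\subsection{The bulk metric}

The general ansatz is $ds^2=r^2g_{\mu\nu}dx^\mu dx^\nu+\gamma_{ab}dy^ady^b$, with $r=r(y)$. Birkhoff's argument applies to it \cite{BCG}. The traceless $ab$ equation says that $\nabla_a\nabla_br$ is proportional to $\gamma_{ab}$. For nonconstant $r$ this gives $\gamma=dr^2/f+f\,d\chi^2$, with $f=f(r)$. The $\mu\nu$ equation is then $rf'+3f=3K+5\kappa r^2$, and therefore
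\begin{equation}
f=K+\kappa r^2+\frac{C}{r^3}.
\label{f}
\end{equation}
This is the series solution of \cite{SSVW} in other coordinates. Up to a positive factor, $C$ is the integration constant of that paper.

\subsection{Junction conditions}

We leave the positions of the branes free and impose the Israel condition ${\cal K}_{AB}=T_ig_{AB}$ on the extrinsic curvature. Its $\mu\nu$ part is $\partial_nr=T_ir$, where $n$ is the outward normal. With a dot denoting the derivative by proper length along the brane, this reads
\begin{equation}
\dot r^2=f-T_i^2r^2,\qquad f\dot\chi=\pm T_ir .
\label{traj}
\end{equation}
The remaining component follows by differentiation. At the intersection $r=1/H$, and brane $i$ makes an angle $\alpha_i$ with the direction of decreasing $r$, where $\sin\alpha_i=T_ir/\sqrt f$. The condition $\alpha_1+\alpha_2=\theta$ becomes
\begin{equation}
KH^2+\kappa+CH^5=\frac{T_1^2+T_2^2+2T_1T_2\cos\theta}{\sin^2\theta}.
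\label{hubble}
\end{equation}
Local solutions thus form a one-parameter family.

For dS$_4$ and $T_i>0$, global requirements select one member. Suppose that the space is nonsingular, that the branes do not meet or join a second time, and that the Planck mass, proportional to $\int_\Sigma r^2dr\,d\chi$, is finite. Since $\partial_nr>0$, a line of constant $\chi$ followed toward smaller $r$ never leaves $\Sigma$. If $C>0$, it ends on a curvature singularity at $r=0$. If $C<0$, it ends at a simple zero of $f$, where regularity makes $\chi$ periodic. Then $\Sigma$ is a region $r\le R(\chi)$, with $R$ following one brane as $\chi$ increases and the other as $\chi$ decreases. The branes can avoid each other only if $R$ diverges at finite $\chi$. But (\ref{traj}) gives $dR/d\chi=O(R^2)$, so that $\int R^3d\chi$ diverges.

Hence $C=0$, and (\ref{hubble}) determines $H$. This provides a criterion for choosing between bulk metrics with $C=0$ and $C\neq0$, both of which occur in \cite{SSVW}. For AdS$_4$ we also take $C=0$, as a choice of vacuum. These are the backgrounds of \cite{Kaloper}.

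\subsection{The range of the extra coordinates}

For $C=0$ it is convenient to write the solution in a form that holds for $n$ extra dimensions,
\begin{equation}
ds^2=Z^{-2}\left(g_{\mu\nu}dx^\mu dx^\nu+d\bar s^2\right),\qquad Z=\frac1r=Ht+z\cdot X .
\label{metric}
\end{equation}
Here $d\bar s^2$ is the metric of the hyperbolic space ($K=1$) or sphere ($K=-1$) defined by $t^2-KX^2=1$, with $X\in\mathbb R^n$, and $z$ is a constant vector. One has $\bar\nabla_a\bar\nabla_bZ=KZ\bar g_{ab}$ and $|\bar\nabla Z|^2-KZ^2=z^2-KH^2$. It follows that (\ref{metric}) solves $R_{AB}=-(n+3)\kappa g_{AB}$ when $z^2=\kappa+KH^2$.

A plane $n_i\cdot X=0$, with inward unit normal $n_i$, satisfies the Israel condition with $T_i=z\cdot n_i$. The intersection is at $X=0$, $t=1$. For $n$ orthogonal branes $\Sigma$ is the orthant $X_k\ge0$, and $T_k=z_k$. For $n=2$ we use polar coordinates $(s,\phi)$, with $\phi$ measured from $z$. Then $-\alpha_2\le\phi\le\alpha_1$, $T_i=|z|\sin\alpha_i$, and
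\begin{equation}
Z=H\cosh s+|z|\sinh s\cos\phi\quad(K=1),\qquad Z=H\cos s+|z|\sin s\cos\phi\quad(K=-1).
\end{equation}
For dS$_4$ the range of $s$ is infinite, and $s=\infty$ is a horizon. For AdS$_4$ it ends at the conformal boundary $Z=0$.

\section{Small oscillations}

Consider the perturbation $g_{\mu\nu}\to g_{\mu\nu}+\psi(y)h_{\mu\nu}(x)$, where $h_{\mu\nu}$ is transverse and traceless and has Fierz-Pauli mass $m$ on the 3-brane. The linearized Einstein equation is \cite{CEHS}
\begin{equation}
{\cal L}\psi\equiv-Z^N\bar\nabla^a\left(Z^{-N}\bar\nabla_a\psi\right)=\frac{m^2}{H^2}\,\psi,\qquad N=n+2 .
\label{eigen}
\end{equation}
The perturbation changes ${\cal K}^\mu{}_\nu$ by $\frac12\partial_n\psi\,h^\mu{}_\nu$ and does not change $\theta$. The junction conditions are therefore $\partial_n\psi=0$ on each brane. As usual, $\cal L$ is the self-adjoint operator defined by the norm and quadratic form
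\begin{equation}
\|\psi\|^2=\int_\Sigma\psi^2Z^{-N}d\bar V,\qquad E[\psi]=\int_\Sigma|\bar\nabla\psi|^2Z^{-N}d\bar V .
\label{form}
\end{equation}
The wave functions considered in \cite{SSVW} depend only on $r$. For these $\partial_n\psi=T_ir\psi'(r)$, so on a brane of nonzero tension only the constant one obeys the boundary condition. The dependence on both coordinates cannot be dropped.

\subsection{Mass spectrum for dS$_4$}

We now prove the following statement. {\it For two branes obeying (\ref{pos}), or for $n$ orthogonal branes with $T_k\ge0$, and for either sign of $\Lambda_6$ or $\Lambda_6=0$, the spectrum of $m^2$ is}
\begin{equation}
\{0\}\cup\left[\tfrac94H^2,\infty\right),
\label{main}
\end{equation}
{\it and the massless state is unique.}

The proof rests on an inequality derived in Appendix A. Call a function even if it is even in each $X_k$ separately. Let $Z=Ht+h(X)$ on all of hyperbolic space, where $h\ge0$ is even, convex and homogeneous of degree one. Let $d\nu=t^{-1}Z^{-N}d\bar V$. Then for even $\varphi$
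\begin{equation}
\int|\bar\nabla\varphi|^2d\nu\ge4\int\varphi^2d\nu\qquad\text{whenever}\qquad\int\varphi\,d\nu=0 .
\label{poincare}
\end{equation}
The extra factor $t^{-1}$ in the measure is essential. Without it the method of Appendix A gives only $m^2\geq2H^2$.

To remove this factor, put $\varphi=t^{1/2}\psi$. Since $|\bar\nabla\ln t|=\tanh s<1$, (\ref{poincare}) and the triangle inequality give, in the norm (\ref{form}),
\begin{equation}
2\|\psi\|\le\left\|\bar\nabla\psi+\tfrac12\psi\bar\nabla\ln t\right\|\le\sqrt{E[\psi]}+\tfrac12\|\psi\| .
\end{equation}
Thus $E[\psi]\ge\frac94\|\psi\|^2$ for all even $\psi$ that satisfy one linear constraint. By the min-max principle there is at most one state below $9/4$. The constant is normalizable, because $Z\ge Ht$, so it is that state. Functions on the orthant extend to even functions, and $h=\sum_kz_k|X_k|$ is admissible. This proves the gap for orthogonal branes.

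For two branes at an acute angle, set $q=\pi/(2\theta)\ge1$ and $\phi'=q(\phi+\alpha_2)$. This maps the wedge onto a quadrant and multiplies the measure by a constant. Moreover,
\begin{equation}
|\bar\nabla\psi|^2=(\partial_s\psi)^2+\frac{q^2(\partial_{\phi'}\psi)^2}{\sinh^2s}\ \ge\ (\partial_s\psi)^2+\frac{(\partial_{\phi'}\psi)^2}{\sinh^2s},
\end{equation}
so it is enough to prove the bound on the quadrant. There $h=|X|\,c(\phi')$, with $c=|z|\cos(\phi'/q-\alpha_2)\ge0$. The even extension of $h$ is convex if $c''+c\ge0$ as a distribution. Inside the quadrant $c''+c=(1-q^{-2})c\ge0$. The reflections add delta functions with coefficients $2c'(0)=2T_2/q$ and $-2c'(\pi/2)=2T_1/q$. Hence $h$ is admissible, and the gap follows. Each of the conditions (\ref{pos}) has been used.

It remains to show that the continuum is filled. In the coordinates $X$,
\begin{equation}
-{\cal L}=(\delta_{ij}+X_iX_j)\partial_i\partial_j-2X\cdot\partial-\frac NZ\,z\cdot\partial .
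\label{LX}
\end{equation}
Put $u=\ln|X|$. At large $u$ we have ${\cal L}=-\partial_u^2+3\partial_u$, up to terms with coefficients $O(e^{-2u})$, and the measure is comparable to $e^{-3u}du\,d\Omega$. Take $\psi=e^{(3/2+ip)u}\eta(X/|X|)\,\zeta(u/R)$, where $\eta$ is supported away from the branes and $\zeta$ in $[1,2]$, both smooth. Then $\|({\cal L}-\frac94-p^2)\psi\|/\|\psi\|\to0$ as $R\to\infty$, for every real $p$. This completes the proof of (\ref{main}).

The result is not a consequence of the behavior near the horizon alone. For $\theta=\pi$ and $T_1=T_2$, the vector $z$ is normal to the branes. By (\ref{LX}), the component of $X$ along the branes is then a normalizable eigenfunction with $m^2=2H^2$. Using it as a trial function shows that a state below the continuum persists for nearby angles. So the condition on the 3-brane tension cannot be omitted. Appendix A shows that the analogous statement also fails for a dS$_d$ intersection with $d\ge6$.

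\subsection{Mass spectrum for AdS$_4$}

Here $n=2$. The constant mode is not normalizable, and the spectrum is discrete, $0<m_0^2<m_1^2\le\cdots$. We take $HL\to0$ at fixed angles $\alpha_i<\pi/2$ and write $\tau_i=\tan\alpha_i$. Appendix B proves that
\begin{equation}
m_0^2=\frac32\left(3+\tau_1^2-\tau_1\tau_2+\tau_2^2\right)H^4L^2\left[1+O(HL)\right].
\label{light}
\end{equation}
For identical perpendicular branes this is $m_0^2\simeq6H^4L^2=20\lambda^2/(3|\Lambda_6|)$.

All other masses are at least of order $H$. With multiplicity, they converge according to
\begin{equation}
\frac{m^2}{H^2}\to\Delta(\Delta-3),\qquad\Delta=2+k_l+j,\qquad j,l=0,1,2,\dots
\label{tower}
\end{equation}
Here $k_0=2$, and for $l\ge1$ the number $k_l>2$ is the unique positive root of
\begin{equation}
k\theta-\arctan\frac{\tau_1}{k}-\arctan\frac{\tau_2}{k}=l\pi .
\label{roots}
\end{equation}
In particular $m_1^2\to4H^2$. The $l=0$ levels are those of the 5 dimensional model. The others depend on the angles.

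The light graviton also dominates near the 3-brane. Let $c_j$ be the average of the $j$th normalized wave function over a region of proper size of order $L$ around the intersection, defined precisely in Appendix B. Then $c_0$ tends to the normalization of the flat space zero mode, which corresponds to $M_4^2=\frac23(\tau_1+\tau_2)M_6^4L^2$ \cite{Kaloper}. For each fixed $j\ge1$ we have $c_j^2/c_0^2=O(H^2L^2|\ln HL|)$. Gravity is thus locally localized in the sense of \cite{KR}. Table I collects the spectra.

\begin{table}
\caption{Spin 2 spectrum for non-negative tensions. The flat case is from \cite{Kaloper}.}
\begin{tabular}{llll}\hline
Intersection & Bulk & Lightest state & Other states\\ \hline
dS$_4$ & AdS$_6$, M$_6$, dS$_6$ & massless & continuum, $m^2\ge9H^2/4$\\
M$_4$ & AdS$_6$ & massless & continuum, $m^2\geq0$\\
AdS$_4$ & AdS$_6$ & massive, Eq.~(\ref{light}) & discrete, Eq.~(\ref{tower})\\ \hline
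\end{tabular}
\end{table}

\subsection{Scalar and vector excitations}

With two extra dimensions there are also towers of spin 0 and spin 1, usually described by master fields \cite{master}. Their masses can be bounded quickly by the spin lowering device of \cite{PR}. We take $K=1$ and $\kappa\ge0$.

The linearized Weyl tensor $W$ is gauge invariant and obeys $\nabla^AW_{ABCD}=\nabla_{[E}W_{AB]CD}=0$. Let $P$ be $r$ times the area form of $\gamma$. It satisfies $\nabla_AP_{BC}=g_{AB}\xi_C-g_{AC}\xi_B$ for a vector $\xi$. Since $W$ is traceless and cyclic, $F_{AB}=W_{ABCD}P^{CD}$ obeys the Maxwell equations. It vanishes for the spin 2 modes. On a brane of pure tension the Codazzi equation gives $W_{nABC}=0$ for tangential $A,B,C$, so the tangential components of $F$ vanish there.

Writing $F_{12}=Z^2\sqrt{\bar g}\,\varphi$, the Maxwell equations give
\begin{equation}
\Box\varphi=-Z^{-2}\bar\nabla^a(Z^2\bar\nabla_a\varphi),\qquad
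2\nabla_{[\mu}\nabla^\rho F_{|\rho|\nu]}=-Z^2\bar\nabla^a(Z^{-2}\bar\nabla_aF_{\mu\nu}),
\end{equation}
with $\partial_n\varphi=0$ and $F_{\mu\nu}=0$ on the branes. The operators on the right measure $m^2/H^2$. Substituting $\varphi=\Phi/Z$ and $F_{\mu\nu}\propto Z\Phi$ turns their norms into $\int\Phi^2d\bar V$ and their quadratic forms into
\begin{equation}
\int\left(|\bar\nabla\Phi|^2+2\Phi^2\right)d\bar V+\sum_i\int_{{\rm brane}\ i}\frac{T_i}{Z}\Phi^2ds,\qquad
\int\left(|\bar\nabla\Phi|^2+\frac{2\kappa}{Z^2}\Phi^2\right)d\bar V .
\end{equation}
Finally, $\int(\partial_s\Phi)^2\sinh s\,ds\ge\int(\partial_s\Phi)^2\sinh s\,ds-\int(\partial_s\Phi+\frac12\Phi)^2\sinh s\,ds\ge\frac14\int\Phi^2\sinh s\,ds$, by partial integration and $\cosh s\ge\sinh s$. Hence these scalars have $m^2\ge9H^2/4$ and these vectors have $m^2\ge H^2/4$. Like the massive gravitons, they belong to the principal series of the de Sitter group.

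\section{Conclusions}

We determined the spin 2 spectrum on a curved intersection of branes without restricting the wave functions. For dS$_4$ and non-negative tensions the massless graviton is separated from all other spin 2 states by exactly $3H/2$. This holds at every angle in 6 dimensions and for any number of orthogonal branes. For AdS$_4$ there is no massless graviton, but a state of mass of order $H^2L$ takes its place, and we found its mass and the limiting tower explicitly.

Several questions are left open. We did not include the induced gravity terms of the first solution of \cite{SSVW}, oblique intersections of more than two branes, or AdS$_4$ backgrounds with $C\ne0$. We also did not show that every perturbation with $F=0$ is gauge equivalent to a normalizable spin 2 perturbation, which a complete proof of linear stability would require.

\appendix

\section{Proof of the gap inequality}

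The idea that reflection symmetry improves a spectral gap comes from \cite{CFM}. Bochner identities in nonlinear coordinates on an orthant were used in \cite{Klartag}, and rotationally invariant heavy-tailed measures were treated in \cite{Cauchy}. Our measure is not rotationally invariant, and we derive the identity that we need directly.

We allow a $d$ dimensional intersection and put
\begin{equation}
d\nu=t^{-e}Z^{-N}d\bar V,\qquad N=n+d-2,\qquad b=d+e-3>0,
\end{equation}
with $e\geq0$. We show that the even sector has a gap of at least $2b$. The case $d=4$, $e=1$ is (\ref{poincare}).

First we smooth $Z$. Let $h_\delta$ be the convolution of $h$ with a smooth even probability density supported in a ball of radius $\delta$. Replace $Z$ by $t[H+h_\delta(X/t)]$. Since $h\le h_\delta\le h+O(\delta)$, the ratio of the new and old measures tends uniformly to one. It is therefore enough to prove the inequality for the smoothed $Z$.

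This $Z$ is homogeneous of degree one in $(t,X)$. Let $Z_k$ and $Z_{kl}$ denote its $X$ derivatives at fixed $t$, and define $p_k=X_kZ_k/Z$, with no sum. Then
\begin{equation}
(Z_{kl})\ge0,\qquad p_k\ge0,\qquad\sum_kp_k\le1 .
\label{p}
\end{equation}
The first two properties hold because $h_\delta$ is convex and even. For the third, convexity and homogeneity give $y\cdot\partial h(y')\le h(y)$ for all $y$ and almost all $y'$. Averaging gives $y\cdot\partial h_\delta(y)\le h(y)\le h_\delta(y)$.

In the coordinates $X$ the inverse metric is $\delta_{ij}+X_iX_j$, and the Laplacian is $(\delta_{ij}+X_iX_j)\partial_i\partial_j+nX\cdot\partial$. For a function $\psi(X)$ put $\omega_k=\partial\psi/\partial X_k$ and $D=X\cdot\omega$. In the space of $(t,X)$ its gradient is the vector $D\,(t,X)+(0,\omega)$. Thus, if $G(t,X)$ is homogeneous of degree $\ell$,
\begin{equation}
\bar\nabla\psi\cdot\bar\nabla G=\ell DG+\sum_k\omega_k\left.\frac{\partial G}{\partial X_k}\right|_t .
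\label{euler}
\end{equation}
Applying this to $G=t$ and $G=Z$, we find the weighted Laplacian of $\nu$, which we again call $\cal L$:
\begin{equation}
-{\cal L}=(\delta_{ij}+X_iX_j)\partial_i\partial_j-(b+1)X\cdot\partial-\frac NZZ_k\partial_k .
\label{LXd}
\end{equation}

Smooth even functions are smooth functions of $Y_k=X_k^2$ \cite{Whitney}. From now on $\partial_k$ and subscripts on $\psi$ denote $Y$ derivatives. Then $\bar\nabla\psi\cdot\bar\nabla\varphi=a^{ij}\psi_i\varphi_j$ and
\begin{equation}
-{\cal L}\psi=a^{ij}\psi_{ij}+B^k\psi_k,\qquad a^{ij}=4(Y_i\delta_{ij}+Y_iY_j),\qquad B^k=2-2bY_k-2Np_k .
\end{equation}
Let $\psi$ be smooth, even and compactly supported. We use $\int\varphi\,{\cal L}\psi\,d\nu=\int a^{ij}\varphi_i\psi_j\,d\nu$ twice. There are no boundary terms, because all functions involved are smooth on the whole hyperbolic space. This gives
\begin{eqnarray}
\int({\cal L}\psi)^2d\nu&=&\int a^{ij}\psi_j\left[{\cal L}\psi_i-(\partial_ia^{kl})\psi_{kl}-(\partial_iB^k)\psi_k\right]d\nu\nonumber\\
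&=&\int\left[a^{ij}a^{kl}\psi_{il}\psi_{jk}+S^{lij}\psi_j\psi_{il}-S^{jkl}\psi_j\psi_{kl}-a^{ij}\psi_j(\partial_iB^k)\psi_k\right]d\nu ,
\label{bochner}
\end{eqnarray}
where
\begin{equation}
S^{lij}=a^{lk}\partial_ka^{ij}=16\left(Y_l\delta_{li}\delta_{ij}+Y_lY_j\delta_{li}+Y_lY_i\delta_{lj}+Y_lY_i\delta_{ij}+2Y_lY_iY_j\right).
\end{equation}
Only $k$ is summed in the last formula. The array $S$ is totally symmetric, so the two $S$ terms in (\ref{bochner}) cancel. The first term is non-negative.

Put $v_k=2\psi_k$, so that $\omega_k=X_kv_k$. The last term of (\ref{bochner}) equals
\begin{equation}
2b|\bar\nabla\psi|^2+N\sum_kv_k\,\bar\nabla\psi\cdot\bar\nabla p_k .
\end{equation}
Since $p_k$ is homogeneous of degree zero, (\ref{euler}) gives
\begin{equation}
\sum_kv_k\,\bar\nabla\psi\cdot\bar\nabla p_k=\frac1Z\sum_{k,l}Z_{kl}\,\omega_k\omega_l+\sum_kp_kv_k^2-\Big(\sum_kp_kv_k\Big)^2 .
\end{equation}
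This is non-negative by (\ref{p}) and the Cauchy-Schwarz inequality. We conclude that
\begin{equation}
\int({\cal L}\psi)^2d\nu\ge2b\int\psi\,{\cal L}\psi\,d\nu .
\label{gamma2}
\end{equation}

On a complete manifold with a smooth positive weight, the weighted Laplacian is essentially self-adjoint on smooth functions of compact support \cite{Grigoryan}. The reflections commute with $\cal L$, so (\ref{gamma2}) extends to its whole domain in the even sector. That sector therefore has no spectrum in $(0,2b)$. The measure is finite, and the kernel consists of the constants. This proves (\ref{poincare}).

The same argument gives the sharp gap for every $d\geq 2$. For $d\le5$, take $e=5-d$ and $\varphi=t^{e/2}\psi$ as in Section III\,A. This yields $m\ge(d-1)H/2$, the threshold of the continuum. For $d\ge6$, take $e=0$, which yields $m^2\ge2(d-3)H^2$. This value lies below the continuum and is attained when $\theta=\pi/2$ and $T_2=0$. Indeed, (\ref{LXd}) then shows that $X_2^2-1/(d-3)$ is an eigenfunction with this mass, and it is normalizable for $d>5$.

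\section{Estimates for the AdS$_4$ intersection}

Let $\epsilon=H/|z|=HL[1+O(H^2L^2)]$, and rescale $Z$ so that $Z=\epsilon\cos s+\sin s\cos\phi$. The measure in (\ref{form}) is $w\,ds\,d\phi$, with $w=Z^{-4}\sin s$. A ray of constant $\phi$ ends at $s=\pi-\delta$, where $\tan\delta=\epsilon/\cos\phi$. Let $x=\pi-\delta-s$. The form $E$ is the closure of its restriction to functions vanishing near $x=0$. We write $\mu_j=m_j^2/H^2$, and
\begin{equation}
I_2=\int\sec^2\phi\,d\phi=\tau_1+\tau_2,\qquad I_4=\int\sec^4\phi\,d\phi=I_2+\tfrac13(\tau_1^3+\tau_2^3).
\end{equation}
The constants implied by $\lesssim$ and $\asymp$ depend only on the angles.

\subsection{A uniform Hardy inequality}

For $s<\pi/2$ we have $w\asymp s/(s+\epsilon)^4$, and for $s>\pi/2$ we have $w\asymp x^{-3}+\epsilon x^{-4}$. Let $c$ be the average of $\psi$ over $s<2\epsilon$ in the measure $s\,ds\,d\phi$. The Poincar\'e inequality on this sector gives
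\begin{equation}
\int_{s<2\epsilon}w(\psi-c)^2\lesssim\epsilon^2E .
\label{box}
\end{equation}
Recall Hardy's inequality, $\int_0^ax^{-p-2}g^2dx\le4(p+1)^{-2}\int_0^ax^{-p}g'^2dx$, valid for $p>-1$ and $g$ vanishing near $0$. For $s>\pi/2$ we apply it to $\psi$, with $p=3$ and $p=4$. For $s<\pi/2$ we apply it in the variable $s$, with $p=3$, to $\psi-c$ times a cutoff that rises from 0 to 1 between $s=\epsilon$ and $s=2\epsilon$. The derivative of the cutoff is controlled by (\ref{box}). The result is
\begin{equation}
\int_{s<\pi/2}\frac{w(\psi-c)^2}{(s+\epsilon)^2}+\int_{s>\pi/2}\frac{w\psi^2}{x^2}\lesssim E .
\label{hardy}
\end{equation}
At fixed $\epsilon$, the bound near $x=0$ and Rellich's theorem imply that the spectrum is discrete.

Let $\Theta$ be the indicator function of $s<\pi/2$. The substitution $y=\tan s$ gives
\begin{equation}
\|\Theta\|^2=\int d\phi\int_0^\infty\frac{y\sqrt{1+y^2}\,dy}{(\epsilon+y\cos\phi)^4}=\frac{I_2}{6\epsilon^2}\left[1+O(\epsilon)\right],
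\label{vol}
\end{equation}
and (\ref{hardy}) implies $\|\psi-c\Theta\|^2\lesssim E$.

\subsection{The lightest state}

The light mode interpolates between a constant near the intersection and zero at the boundary, much as in the throats of \cite{BL}. Along one ray,
\begin{equation}
\rho(\phi)\equiv\int_\epsilon^{\pi-\delta}\frac{ds}{w}=\frac43\cos^4\phi+O(\epsilon).
\end{equation}
For $s\ge\epsilon$ the Cauchy-Schwarz inequality along each ray gives $\int d\phi\,\psi(s,\phi)^2/\rho(\phi)\le E$. Average this over $\epsilon<s<2\epsilon$. By (\ref{box}), the mean square of $\psi-c$ in that region is $O(\epsilon^4E)$. Hence $\frac34I_4c^2\le[1+O(\epsilon)]E$. With (\ref{vol}) we obtain
\begin{equation}
\|\psi\|\le|c|\,\|\Theta\|+O(\sqrt E)\le\left(\frac{2I_2}{9I_4\epsilon^2}\right)^{1/2}\left[1+O(\epsilon)\right]\sqrt E .
\end{equation}
This is a lower bound on $\mu_0$.

For the upper bound let $s_1=\pi-2\max\delta$. Take $\psi_*=\frac34\int_s^{s_1}\sin^3s'\,ds'$ for $s<s_1$, and $\psi_*=0$ beyond. On its support $Z\gtrsim\sin s$, so $Z^{-4}\sin^7s=\sin^3s\sec^4\phi+O(\epsilon)$. Therefore $E[\psi_*]=\frac34I_4+O(\epsilon)$. Since $\psi_*=1+O(s^4+\epsilon^4)$, we also have $\|\psi_*\|^2\ge\|\Theta\|^2-O(1)$. The two bounds agree:
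\begin{equation}
\mu_0=\frac{9I_4}{2I_2}\,\epsilon^2\left[1+O(\epsilon)\right].
\end{equation}
This is (\ref{light}).

\subsection{The tower}

At $\epsilon=0$ the weight is $\sin^{-3}s\,\sec^4\phi$, and the problem separates. The angular equation is $-(\sec^4\phi\,g')'=(k^2-4)\sec^4\phi\,g$, with $g'=0$ at both ends. The constant solution has $k=2$. Otherwise $y=\sec^2\phi\,g'$ vanishes at both ends and obeys $-y''+2\sec^2\phi\,y=k^2y$. A complex solution is $(k-i\tan\phi)e^{ik\phi}$. Its phase must change by a multiple of $\pi$ across the wedge, which is (\ref{roots}). The radial eigenfunctions are $\sin^{k+2}s\,C_j^{(k+1/2)}(\cos s)$, where $C_j$ is a Gegenbauer polynomial. Their eigenvalues are those in (\ref{tower}). Order these as $\hat\mu_1\le\hat\mu_2\le\cdots$. We show that $\mu_j\to\hat\mu_j$ for $j\ge1$.

Choose a $j$ dimensional space of smooth functions, supported away from $s=0$ and $s=\pi$, on which the limiting Rayleigh quotient exceeds $\hat\mu_j$ by as little as we please. Adjoin $\epsilon\psi_*$. This function has norm bounded away from zero and energy $O(\epsilon^2)$, and it tends to zero with its gradient on the support of the others. The min-max principle gives $\limsup\mu_j\le\hat\mu_j$.

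Conversely, the span of the lowest $j+1$ eigenfunctions contains a $j$ dimensional subspace on which $c=0$. Take an orthonormal basis of it. By (\ref{hardy}), no norm escapes to either end of the $s$ interval as $\epsilon\to0$. A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$ on compact sets, to an orthonormal set for the limiting weight. The limits obey the limiting form of (\ref{hardy}), so they can be cut off near both ends and are admissible trial functions. Lower semicontinuity of the energy gives $\hat\mu_j\le\liminf\mu_j$.

Finally we estimate the averages $c_j$ of the normalized eigenfunctions $\psi_j$. Since $\|\psi_0-c_0\Theta\|=O(\epsilon)$, we have $c_0^2\|\Theta\|^2=1+O(\epsilon)$. Restoring the scale of $Z$ and counting four wedges, $4M_6^4H^2|z|^{-4}\|\Theta\|^2$ tends to the value of $M_4^2$ quoted in Section III\,B. For $j\ge1$, orthogonality to $\psi_0$ gives
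\begin{equation}
c_j\|\Theta\|^2=\langle\psi_j,\Theta-\psi_0/c_0\rangle-\langle\psi_j-c_j\Theta,\Theta\rangle .
\end{equation}
The first term is $O(1)$. By (\ref{hardy}) and $\int_{s<\pi/2}w(s+\epsilon)^2\lesssim|\ln\epsilon|$, the second is $O(\sqrt{\mu_j|\ln\epsilon|})$. Hence $c_j^2/c_0^2=O(\epsilon^2|\ln\epsilon|)$ for fixed $j$.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).
\bibitem{ADDK} N.~Arkani-Hamed, S.~Dimopoulos, G.~Dvali and N.~Kaloper, Phys. Rev. Lett. {\bf 84}, 586 (2000).
\bibitem{GS} J.~Garriga and M.~Sasaki, Phys. Rev. D {\bf 62}, 043523 (2000).
\bibitem{KR} A.~Karch and L.~Randall, arXiv:hep-th/0011156.
\bibitem{Miemiec} A.~Miemiec, Fortsch. Phys. {\bf 49}, 747 (2001).
\bibitem{Kaloper} N.~Kaloper, arXiv:hep-th/0403208.
\bibitem{CKT} O.~Corradini, K.~Koyama and G.~Tasinato, arXiv:0712.0385.
\bibitem{FM} A.~Flachi and M.~Minamitsuji, arXiv:0903.0133.
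\bibitem{SSVW} C.~Sahabandu, P.~Suranyi, C.~Vaz and L.~C.~R.~Wijewardhana, arXiv:0804.2066.
\bibitem{DDMT} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, arXiv:2212.02511.
\bibitem{Ohta} S.~Ohta, J. Geom. Anal. {\bf 26}, 2067 (2016); A.~V.~Kolesnikov and E.~Milman, J. Geom. Anal. {\bf 27}, 1680 (2017).
\bibitem{LM} D.~L\"ust and J.~Masias, arXiv:2609.16103.
\bibitem{BCG} P.~Bowcock, C.~Charmousis and R.~Gregory, Class. Quant. Grav. {\bf 17}, 4745 (2000).
\bibitem{CEHS} C.~Cs\'aki, J.~Erlich, T.~J.~Hollowood and Y.~Shirman, Nucl. Phys. B {\bf 581}, 309 (2000); C.~Bachas and J.~Estes, arXiv:1103.2800.
\bibitem{master} S.~Mukohyama, Phys. Rev. D {\bf 62}, 084015 (2000); H.~Kodama, A.~Ishibashi and O.~Seto, Phys. Rev. D {\bf 62}, 064022 (2000).
\bibitem{PR} R.~Penrose and W.~Rindler, {\it Spinors and Space-Time}, Vol.~2 (Cambridge University Press, 1986).
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, J. Funct. Anal. {\bf 214}, 410 (2004).
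\bibitem{Klartag} B.~Klartag, arXiv:1104.2791; A.~V.~Kolesnikov and E.~Milman, arXiv:1510.02971.
\bibitem{Cauchy} D.~Cordero-Erausquin and L.~Rotem, arXiv:2111.05110; B.~N.~Huguet, arXiv:2302.02684.
\bibitem{Whitney} H.~Whitney, Duke Math. J. {\bf 10}, 159 (1943).
\bibitem{Grigoryan} A.~Grigor'yan, {\it Heat Kernel and Analysis on Manifolds} (American Mathematical Society, 2009), Chap.~11.
\bibitem{BL} C.~Bachas and I.~Lavdas, arXiv:1807.00591.
\end{thebibliography}

\end{document}
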